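\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\conv{\operatorname{conv}}
\def\eps{\varepsilon}

\begin{document}

\title{Wide $5$-dimensional prismatoids from two polygons and a tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matschke, Santos and Weibel proved that the width of $5$-dimensional prismatoids is unbounded and, with a second construction checked by computer, that $25$ vertices suffice for width six. We derive both facts from one construction, whose width is found by counting the facets that a path has to meet. We obtain:
\begin{itemize}
\item For each $k\ge1$, a $5$-prismatoid of width exactly $k+5$ with any prescribed numbers of vertices, at least $8k+4$, in its two bases.
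\item In particular, a $5$-prismatoid of width six with $24$ vertices that can be verified by hand, and hence a non-Hirsch polytope of dimension $19$.
\end{itemize}
\medskip
\noindent\textbf{Mathematics Subject Classification:} 52B05, 52B55, 90C05
\end{abstract}

\section{Introduction}

\paragraph*{The Hirsch Conjecture.}
The Hirsch Conjecture predicted that in a $d$-polytope with $n$ facets any two vertices are joined by a path of at most $n-d$ edges. Santos~\cite{Santos} refuted it by reducing the problem to one in small dimension. (A disproof of the polynomial version of the conjecture has recently been reported; see the introduction of~\cite{CW}. This paper is about dimension five.)

\paragraph*{Prismatoids and spindles.}
A polytope is a \emph{prismatoid} if its vertices all lie in two parallel facets, its \emph{bases}. Its \emph{width} is the distance between the bases in the adjacency graph of facets. Santos' reduction is the following result, which we use only for Corollary~\ref{coro:small}.

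\begin{theorem}[Santos~{\cite[Theorem 2.6]{Santos}}]
\label{thm:santos}
A $d$-prismatoid with $n$ vertices and width $l$ gives rise to an $(n-d)$-prismatoid with $2n-2d$ vertices and width at least $l+n-2d$.
\end{theorem}

When $l>d$, the polar of the new prismatoid violates the Hirsch bound. This does not happen for $d\le4$~\cite{SST}, and Santos' example has $d=5$, $l=6$ and $n=48$. Matschke, Santos and Weibel~\cite{MSW} lowered $n$ to $25$ and, using twisted products of polygons, showed that the width of $5$-prismatoids can grow like $\sqrt n$. Davies et al.~\cite{Drums} later constructed $5$-prismatoids with $16k+24$ vertices and width at least $k+5$. A search guided by machine learning produced one of width six with $24$ vertices~\cite{Hopper}.

We work in the polar setting. Following~\cite{Santos}, a \emph{spindle} is a polytope with two vertices $u$ and $v$ such that each facet contains exactly one of them, and its \emph{length} is the graph distance from $u$ to $v$. If the midpoint of $uv$ is taken as the origin, the polar of a spindle is a prismatoid whose width is that length. The vertices of its two bases correspond to the facets through $u$ and through $v$.

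\paragraph*{Main results.}
We prove:

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $n^+,n^-\ge 8k+4$, or let $k=0$ and $n^+,n^-\ge6$. Then there is a $5$-prismatoid of width exactly $k+5$ whose bases have $n^+$ and $n^-$ vertices.
\end{theorem}

Both results of~\cite{MSW} are special cases. For the first, apply the theorem with $k-1$ in place of $k$.

\begin{corollary}[{\cite[Theorem 1.4]{MSW}}]
For each $k\ge1$, some $5$-prismatoid of width $4+k$ has $6k(6k-1)$ vertices in each base.
\end{corollary}

For the second, take $k=1$ and apply Theorem~\ref{thm:santos}.

\begin{corollary}[{\cite[Theorem 2.14]{MSW}, \cite{Hopper}}]
\label{coro:small}
There are $5$-prismatoids of width six with $12+13$ and with $12+12$ vertices. Hence there are a $20$-polytope with $40$ facets and diameter at least $21$, and a $19$-polytope with $38$ facets and diameter at least $20$.
\end{corollary}

Our examples are not those of~\cite{MSW}, so we do not recover the computed data of the particular $20$-polytope tabulated there, such as its number of vertices. With $n=16k+8$ vertices, Theorem~\ref{thm:main} contains the linear growth proved in~\cite{Drums}. Linear growth is the most one can have, since the width is at most $n/3+3$ by~\cite[Proposition 1.5]{MSW}.

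The proofs for the infinite families in~\cite{MSW,Drums} first determine the facets of two $4$-polytopes and then study how their normal fans overlap. Here the only calculation is to locate the vertices of a triangle with respect to two octagons (Lemma~\ref{lem:numbers}). The lower bound on the width is then a count of facets.

Several ingredients are borrowed. The sign change in Lemma~\ref{lem:twist} is the cyclic incidence pattern of~\cite{Santos} and~\cite[Section 2.1]{MSW}. Placing two polygons in orthogonal planes and scaling the remaining coordinates comes from~\cite[Section 2.3]{MSW}, and our tetrahedron was suggested by the twelve-vertex base found there. Gaining one unit of width for each sixteen new vertices was first achieved in~\cite{Drums}. Bounding a path by the facets it visits is classical~\cite{KW}.

\section{Spindles with few facets}
\label{sec:construction}

We speak of \emph{corners} and \emph{sides} for the two polygons of the construction. Both have the origin in their interior. The \emph{sector} of a side is the set of positive multiples of its relative interior points. It is convex and contains neither the origin nor a corner.

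\subsection{A tetrahedron and two octagons}

Let $h(\rho):=\frac1{100}+100(1-|\rho|)$. The conditions
\begin{equation}
\label{eq:tetra}
|z_1-\rho|\le\tfrac32(1+z_2),\qquad z_2\le h(\rho)
\end{equation}
amount to four linear inequalities in $(z_1,z_2,\rho)$, and define a tetrahedron. For fixed $\rho\in[-1,1]$ they define a triangle $T(\rho)\subset\R^2$ with vertices
\[
(\rho,-1)\qquad\text{and}\qquad\bigl(\rho\pm\tfrac32(1+h(\rho)),\ h(\rho)\bigr).
\]
This triangle contains the open square $(-\frac1{100},\frac1{100})^2$. Call a point of $T(\rho)$ \emph{singular} if at least two of the four inequalities are tight at it. The singular points are the three vertices and, when $\rho=0$, the whole upper side. Three inequalities are tight only at the two upper vertices of $T(0)$, and four are never tight.

We use the following octagons, each with an affine function:
\begin{align*}
X_0&:=\conv\{(\pm27,-44),(\pm28,-29),(\pm28,1),(\pm27,16)\},& r(x)&:=\tfrac{x_2+14}{30},\\
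Y_0&:=\conv\{(\pm9,-17),(\pm15,-16),(\pm15,1),(\pm9,2)\},& s(y)&:=\tfrac{y_1}{15}.
\end{align*}
Each is a rectangle with its corners cut off, so it has two horizontal, two vertical and four slanted sides. We have $|r|\le1$ on $X_0$ and $|s|\le1$ on $Y_0$, and:
\begin{center}
\begin{tabular}{c|cc}
 & on horizontal sides & on vertical sides\\ \hline
$X_0$ & $|r|=1$ & $|r|\le 1/2$\\
$Y_0$ & $|s|\le 3/5$ & $|s|=1$
\end{tabular}
\end{center}
Sectors of horizontal sides are called \emph{horizontal}, and sectors of vertical sides \emph{vertical}.

\begin{lemma}
\label{lem:numbers}
Let $z$ be a singular point of $T(\rho)$.
\begin{enumerate}
\item If $|\rho|=1$, then $z$ is in a vertical sector of $X_0$ and in one of $Y_0$.
\item If $|\rho|\le3/5$, then $z$ is in a horizontal sector of $X_0$. If $|\rho|\le1/2$, it is also in one of $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $T(1)$ are $(1,-1)$, $(2.515,\,0.01)$ and $(-0.515,\,0.01)$, and $T(-1)$ is its mirror image. At all of them $-1\le z_2/|z_1|\le\frac1{50}$. The vertical sectors consist of the points where this ratio lies in $(-\frac{29}{28},\frac1{28})$ for $X_0$, and in $(-\frac{16}{15},\frac1{15})$ for $Y_0$.

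If $|\rho|\le\frac35$ then $h(\rho)>40$. So on the upper side of $T(\rho)$ we have $|z_1|/z_2<\frac32+\frac{2.1}{40}<\frac85$, while the upper sectors of $X_0$ and $Y_0$ allow all ratios below $\frac{27}{16}$ and $\frac92$, respectively. The vertex $(\rho,-1)$ is in the lower sector of $X_0$ because $\frac35<\frac{27}{44}$. It is in that of $Y_0$ when $|\rho|\le\frac12$ because $\frac12<\frac9{17}$.
\end{proof}

\subsection{From $8$ to $8k$ sides}

Fix $k\ge1$ and $n^+,n^-\ge8k+4$. By repeatedly cutting off corners, replace each corner of $X_0$ by a chain of $k-1$ very short sides. Then create $n^+-8k-4$ further short sides, called \emph{surplus} sides, at one end of the top side. The result is a polygon $X\subseteq X_0$ with $n^+-4$ sides. In the same way we get $Y\subseteq Y_0$ with $n^--4$ sides. For $k=1$ and $n^+=n^-=12$ these are the octagons themselves.

Give each side a \emph{level}. Horizontal sides and surplus sides have level $k$, and vertical sides have level $-k$. The other sides form four chains, and along each chain the levels are
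\[
k-1,\ \dots,\ 1,\ 0,\ -1,\ \dots,\ 1-k,
\]
ending next to a vertical side. Thus the levels of adjacent sides differ by at most one, and the sides of level $0$ are what remains of the four slanted sides.

A boundary point has \emph{sign} $\sigma\in\{+1,-1\}$ if it lies on a side whose level has sign $\sigma$. Every corner has exactly one sign. We give sign $+1$ to the horizontal sectors and $-1$ to the vertical ones.

\begin{lemma}
\label{lem:twist}
If the cuts are small enough, then:
\begin{enumerate}
\item If $x\in\partial X$ has sign $\sigma$, every singular point of $T(r(x))$ lies in a sector of $Y$ of sign $-\sigma$.
\item If $y\in\partial Y$ has sign $\sigma$, every singular point of $T(s(y))$ lies in a sector of $X$ of sign $\sigma$.
\item The upper side of $T(0)$ lies in a horizontal sector of $X$ and in one of $Y$. The line $r=0$ meets $\partial X$ only inside its vertical sides, and the line $s=0$ meets $\partial Y$ only inside its horizontal sides.
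\end{enumerate}
\end{lemma}

\begin{proof}
For the octagons this is Lemma~\ref{lem:numbers} combined with the table. After small cuts, the points of sign $+1$ are arbitrarily close to the old horizontal sides, those of sign $-1$ are arbitrarily close to the old vertical sides, and the horizontal and vertical sectors change arbitrarily little. The vertices of $T(\rho)$ are continuous in $\rho$, so the strict inequalities in the proof of Lemma~\ref{lem:numbers} persist.
\end{proof}

\subsection{The spindle}

Let $\eps:=10^{-4}$, so that $\eps X$ and $\eps Y$ lie in the interior of every $T(\rho)$. Define
\begin{align*}
P^+&:=\{(x,z)\in\R^2\times\R^2 : x\in X,\ \eps z\in T(r(x))\},\\
P^-&:=\{(z,y)\in\R^2\times\R^2 : y\in Y,\ \eps z\in T(s(y))\}.
\end{align*}
These are $4$-polytopes with the origin in their interior. $P^+$ has one facet for each side of $X$, as one sees at $z=0$. It also has one for each of the four inequalities~\eqref{eq:tetra}, since $r$ takes both signs inside $X$. So $P^+$ has $n^+$ facets, and likewise $P^-$ has $n^-$. Put
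\[
S:=\{(w,t)\in\R^4\times[0,1] : w\in tP^+\cap(1-t)P^-\}.
\]
This is the intersection of a cone over $P^+$ with apex $u=(0,0)$ and a cone over $P^-$ with apex $v=(0,1)$. Each apex is interior to the other cone. Hence $S$ is a $5$-dimensional spindle with $n^+$ facets through $u$ and $n^-$ through $v$.

A point of $S$ other than $u$ and $v$ has $0<t<1$, and we write it as $(tx,(1-t)y,t)$. In the coordinates $x,y,t$ the conditions defining $S$ read
\[
x\in X,\quad z^+:=\eps\tfrac{1-t}{t}\,y\in T(r(x));\qquad
y\in Y,\quad z^-:=\eps\tfrac{t}{1-t}\,x\in T(s(y)).
\]
The facets given by these four conditions are called, in this order, \emph{$X$-facets}, \emph{$u$-caps}, \emph{$Y$-facets} and \emph{$v$-caps}. The first two kinds contain $u$ and the last two contain $v$. The $X$-facets and $Y$-facets inherit the levels of their sides.

By the choice of $\eps$, the $u$-caps lie in $t<\frac12$ and the $v$-caps in $t>\frac12$. In particular, \emph{no $u$-cap meets a $v$-cap}.

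\begin{lemma}
\label{lem:local}
Consider a point of $S$ other than $u$ and $v$.
\begin{enumerate}
\item If it is on two $u$-caps and $x$ has sign $\sigma$, then $y$ is in a sector of sign $-\sigma$. If it is on two $v$-caps and $y$ has sign $\sigma$, then $x$ is in a sector of sign $\sigma$.
\item If it is on three caps, then neither $x$ nor $y$ is a corner. With three $u$-caps, any side containing $x$ is vertical. With three $v$-caps, any side containing $y$ is horizontal.
\item It is on at most five facets. Hence $S$ is simple away from $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
On two $u$-caps, $z^+$ is a singular point of $T(r(x))$ and a positive multiple of $y$. On three, $r(x)=0$ and $z^+$ is an upper vertex of $T(0)$. The same holds for $v$-caps, with $z^-$, $s(y)$ and $x$. So parts 1 and 2 follow from Lemma~\ref{lem:twist}.

The point is on at most two $X$-facets, two $Y$-facets and three caps. If it is on two caps, then $x$ and $y$ are not both corners, by part 1. If it is on three, neither is a corner. In every case the total is at most five.
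\end{proof}

\section{Spindles with large length}

We now show that $S$ has length $k+5$.

\subsection{Large length via counting facets}

The next lemma says that a path avoiding $u$ and $v$ cannot skip a level.

\begin{lemma}
\label{lem:edge}
Let $e$ be an edge of $S$ containing neither $u$ nor $v$. Then there is a level $j$ such that each endpoint of $e$ is on an $X$-facet of level $j$. The same is true for $Y$-facets.
\end{lemma}

\begin{proof}
The edge is the intersection of four facets, and each endpoint is on one more. If one of the four is an $X$-facet we are done, so suppose not. They do not all contain $v$, so one is a $u$-cap, and $e$ meets no $v$-cap. This leaves two cases, to which we apply Lemma~\ref{lem:local}.
\begin{itemize}
\item \emph{Two $Y$-facets and two $u$-caps.} Here $y$ is a corner. The fifth facet at either endpoint is not a cap, by part 2, so it is an $X$-facet. Its level is $0$ by part 1.
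\item \emph{One $Y$-facet and three $u$-caps.} By part 2, the fifth facet at either endpoint is an $X$-facet of level $-k$.
\end{itemize}
For $Y$-facets, exchange $X$ with $Y$ and $u$ with $v$. The levels in the two cases are then $0$ and $k$.
\end{proof}

\begin{proposition}
\label{prop:lower}
The length of $S$ is at least $k+5$.
\end{proposition}

\begin{proof}
Let $u,w_1,\dots,w_{l-1},v$ be a shortest path, and let $\mathcal F$ be the set of facets containing some $w_i$. The vertex $w_1$ is on five facets and each later $w_i$ adds at most one, so
\[
|\mathcal F|\le l+3.
\]
By Lemma~\ref{lem:edge}, and since adjacent sides differ in level by at most one, the levels of the $X$-facets in $\mathcal F$ form an interval of integers. So do the levels of the $Y$-facets.

The four facets containing the edge $uw_1$ are two $X$-facets and two $u$-caps, or one $X$-facet and three $u$-caps. So at $w_1$ the point $x$ is a corner or lies on a vertical side, and it has a sign $\sigma$. The fifth facet at $w_1$ does not contain $u$ and is not a $v$-cap. It is therefore a $Y$-facet, and its level is $-\sigma k$ by Lemma~\ref{lem:local}. In the same way, at $w_{l-1}$ the point $y$ has a sign $\tau$, and $w_{l-1}$ is on an $X$-facet of level $\tau k$.
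\begin{itemize}
\item If $\tau=-\sigma$, the levels of $X$-facets go from sign $-\tau$ at $w_1$ to $\tau k$ at $w_{l-1}$. So $\mathcal F$ contains $X$-facets of levels $\tau,2\tau,\dots,k\tau$. None of them contains $w_1$ or $v$.
\item If $\tau=\sigma$, the levels of $Y$-facets go from $-\tau k$ at $w_1$ to sign $\tau$ at $w_{l-1}$. So $\mathcal F$ contains $Y$-facets of levels $-\tau,-2\tau,\dots,-k\tau$. None of them contains $w_{l-1}$ or $u$.
\end{itemize}
In both cases $\mathcal F$ has $k$ members besides the four that contain $uw_1$ and the four that contain $w_{l-1}v$. Hence $l+3\ge k+8$.
\end{proof}

\subsection{An explicit shortest path}

For $x\in\partial X$ and $y\in\partial Y$, the points of $S$ with these two coordinates form a segment. One end $U(x,y)$ is on a $u$-cap, and the other end $V(x,y)$ is on a $v$-cap. If $x$ and $y$ are both corners, the segment is an edge of $S$.

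\begin{proposition}
\label{prop:upper}
The length of $S$ is at most $k+5$.
\end{proposition}

\begin{proof}
Let $b$ be an end of a vertical side of $Y$, so $b$ has sign $-1$. Let $a_0,\dots,a_k$ be consecutive corners of $X$ joined by sides of levels $0,-1,\dots,1-k$. Then $a_0$ has sign $+1$ and $a_k$ is an end of a vertical side.

As $x$ moves along $\partial X$, the point $V(x,b)$ is always on two $Y$-facets, an $X$-facet and a $v$-cap, so it moves along edges of $S$. It is at a vertex exactly when $x$ is a corner or a positive multiple of a vertex of $T(s(b))$. In the second case it is on four facets through $v$, and so it is adjacent to $v$.

By Lemma~\ref{lem:twist} the second case occurs only inside the vertical sides of $X$. It occurs inside both of them, because the vertices of $T(s(b))$ surround the origin and cannot all lie in one sector. Therefore $V(a_0,b),\dots,V(a_k,b)$ is a path, and continuing into the vertical side at $a_k$ we reach a neighbor of $v$ in one step.

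The same argument applies to $U(a_0,y)$ as $y$ moves along $\partial Y$. The vertices of $T(r(a_0))$ lie in the vertical sectors of $Y$, so $U(a_0,b)$ is one step from a neighbor of $u$. We obtain a path
\[
u,\ \ast,\ U(a_0,b),\ V(a_0,b),\ V(a_1,b),\ \dots,\ V(a_k,b),\ \ast,\ v
\]
with $k+5$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge1$, take the polar of $S$ and apply Propositions~\ref{prop:lower} and~\ref{prop:upper}.

For $k=0$, let $X$ and $Y$ be any polygons around the origin with $n^+-3$ and $n^--3$ sides. Define $S$ as before, with $\eps$ small and every $T(\rho)$ replaced by one triangle $T$ around the origin, chosen so that no vertex of $T$ is a positive multiple of a corner. A point other than $u$ and $v$ is now on at most two caps, and if it is on two then $x$ and $y$ are not both corners. So $S$ is again simple away from $u$ and $v$. The eight facets containing the first or the last edge of a shortest path give $l+3\ge8$.

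Conversely, choose a side of $X$ and a side of $Y$ whose sectors each contain a vertex of $T$, and let $a$ and $b$ be ends of these sides. As in Proposition~\ref{prop:upper}, there is a path $u,\ast,U(a,b),V(a,b),\ast,v$. So the length is five.
\end{proof}

\end{document}
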